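\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ex}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quintic waves with nonlinear damping]{Uniqueness and finite-dimensional attractors for the energy-critical wave equation with any damping from linear to quintic}
\author{Claude}
\date{Autonomous unpublished manuscript}

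\begin{document}

\begin{abstract}
A wave equation with a quintic source and a monotone damping of order $|u_t|^{m-1}u_t$ is studied in a smooth bounded domain of $\R^3$. For every $1\le m\le5$ it is proved that weak solutions are unique, satisfy the energy equality and generate a dynamical system with a compact global attractor. If the damping is nondegenerate at the origin, the attractor is regular and finite-dimensional. For $m>5$ there is no bounded absorbing set, so the upper limit is sharp. In the range $1\le m<5/3$ a defocusing condition is imposed on the source. There the proof rests on a new Strichartz estimate, which accepts the damping in the norm supplied by the dissipation. Uniqueness is unconditional, which is new also for linear damping and for the undamped quintic equation.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain whose boundary $\Gamma$ is of class $C^\infty$. This paper deals with the problem
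\begin{equation}\label{P}
\left\{\begin{aligned}
&u_{tt}-\Delta u+g(u_t)+f(u)=h\quad\text{in }\Omega\times\R^+,\\
&u|_\Gamma=0,\qquad (u,u_t)|_{t=0}=U_0 .
\end{aligned}\right.
\end{equation}
The source $f$ may have the energy-critical growth $u^5$. The damping $g$ is monotone and grows like $|u_t|^{m-1}u_t$.

Lasiecka and Narciso \cite{LN} treated $m=5$. They proved that weak solutions are well posed and have a global attractor, which is regular and finite-dimensional when $g'(0)>0$. They listed the exponents $1<m<5$ as an open problem.

This problem splits at $m=5/3$, where the damping has the same scaling as the quintic wave equation. For $m\ge5/3$ the damping is at least as strong as the source at small scales. Multiplier methods then suffice, as shown in \cite{TY,LMHZ}. For $m<5/3$ the damping is weaker than the source at small scales, and one has to use dispersion. But Strichartz estimates at the energy level ask for a forcing term in $L^1(0,T;L^2)$, whereas the dissipation only places $g(u_t)$ in $L^{(m+1)/m}$. For this reason, well-posedness in the energy space with a quintic source has remained open for every $1<m<5/3$.

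We close this gap and obtain the theory of \cite{LN} for all $1\le m\le5$. The notion of solution is that of \cite{LN}, with no Strichartz norm built into it. The uniqueness theorem therefore also settles, in bounded domains, the unconditional uniqueness problem for the three-dimensional defocusing quintic wave equation. Finally, we show that no attractor exists when $m>5$.

\section{Setting, Assumptions and Main Results}

\subsection{Notation and structural assumptions}
We write $\|\cdot\|_r$ for the $L^r$ norm in space, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. The phase spaces are
\[
\cH=H^1_0(\Omega)\times L^2(\Omega),\qquad \cH_1=(H^2\cap H^1_0)(\Omega)\times H^1_0(\Omega),
\]
with $\|(u,v)\|_\cH^2=\|\nabla u\|^2+\|v\|^2$. We set $\cH_{-s}=D((-\Delta)^{(1-s)/2})\times D((-\Delta)^{-s/2})$, where $-\Delta$ is the Dirichlet Laplacian, and denote its first eigenvalue by $\lambda_1$. For an interval $I$ let $Q_I=\Omega\times I$. Throughout,
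\[
U=(u,u_t),\qquad p=m+1,\qquad p'=\frac{p}{p-1},\qquad F(s)=\int_0^sf .
\]

\begin{assumption}\label{A}
Let $h\in L^2(\Omega)$ and $m\ge1$.
\begin{itemize}
\item $g\in C^1(\R)$, $g(0)=0$, and for some $\kappa_0,\kappa_1>0$
\begin{equation}\label{g}
\kappa_0|s|^{m-1}\le g'(s)\le\kappa_1(1+|s|^{m-1}).
\end{equation}
\item $f\in C^2(\R)$, $f(0)=0$, and
\begin{equation}\label{f}
|f''(s)|\le L_f(1+|s|^3),\qquad \liminf_{|s|\to\infty}f(s)/s>-\lambda_1 .
\end{equation}
\item If $m<5/3$, there is $\mu>3$ such that
\begin{equation}\label{defoc}
\liminf_{|s|\to\infty}\,s^{-6}\big(sf(s)-\mu F(s)\big)\ge0 .
\end{equation}
\end{itemize}
\end{assumption}

For $m=5$ these are the hypotheses of \cite{LN}. Condition \eqref{defoc} holds whenever $f(s)=as^5+o(|s|^5)$ with $a\ge0$, so in particular for all subquintic sources. It is weaker than the conditions $sf-4F\ge-C$ and $F\ge\kappa s^6-C$ used for linear damping in \cite{KSZ}. We do not know whether it can be dropped.

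By \eqref{f} there are $\nu\in[0,\lambda_1)$ and $K_f\ge0$ such that
\begin{equation}\label{flow}
sf(s)\ge-\nu s^2-C,\qquad F(s)\ge-\tfrac\nu2s^2-C,\qquad sf(s)\ge-K_fs^2 .
\end{equation}

\subsection{Statements of the results}

\begin{definition}\label{weak}
A \emph{weak solution} on a compact interval $I$ is a function $u$ such that $U:I\to\cH$ is weakly continuous, $u_t\in L^p(Q_I)$, and the equation in \eqref{P} holds in the sense of distributions.
\end{definition}

For $m\le5$ each term of the equation belongs to $L^{p'}(I;H^{-1})$. Hence for $m=5$ this is the definition used in \cite{LN}. We put
\[
E(U)=\tfrac12\|U\|_\cH^2+\int_\Omega(F(u)-hu)\,dx,\qquad \cX(I)=L^{19/5}(I;L^{38/3}(\Omega)).
\]
Together with the energy, the norm of $\cX$ controls the usual $L^4L^{12}$ and $L^5L^{10}$ norms, because
\begin{equation}\label{holder}
\|v\|_{12}^4\le\|v\|_6^{1/5}\|v\|_{38/3}^{19/5},\qquad \|v\|_{10}^5\le\|v\|_6\|v\|_{12}^4 .
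\end{equation}

\begin{theorem}[Well-posedness]\label{T1}
Let Assumption \ref{A} hold with $1\le m\le5$.
\begin{itemize}
\item[\bf(I)] {\bf Existence and uniqueness.} For all $U_0\in\cH$ and $T>0$, problem \eqref{P} has exactly one weak solution $U(t)=S_tU_0$ on $[0,T]$. It belongs to $C([0,T];\cH)$.
\item[\bf(II)] {\bf Energy equality.} For $t\ge s\ge0$,
\begin{equation}\label{EE}
E(U(t))+\int_s^t\!\!\int_\Omega g(u_t)u_t=E(U(s)).
\end{equation}
\item[\bf(III)] {\bf Dependence on the data.} The map $U_0\mapsto U$ is locally Lipschitz from $\cH$ to $C([0,T];\cH)$. If $m<5/3$, or if $f'$ is bounded below, then data of norm at most $R$ satisfy
\begin{equation}\label{Lip}
\|S_tU_0^1-S_tU_0^2\|_\cH\le C_Re^{C_Rt}\|U^1_0-U^2_0\|_\cH .
\end{equation}
\item[\bf(IV)] {\bf Uniform Strichartz bound.} If $m<5/3$ and $\|U_0\|_\cH\le R$, then $\|u\|_{\cX([t,t+1])}\le C_R$ for all $t\ge0$.
\end{itemize}
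The theorem also holds for $g\equiv0$, with the convention $m=1$.
\end{theorem}

A lower bound for $f'$ is also used in the proof of \eqref{Lip} in \cite{LN}. The attractor theorems below do not need it.

\begin{theorem}[Global attractor]\label{T2}
Let Assumption \ref{A} hold with $1\le m\le5$. Then $(\cH,S_t)$ has a compact global attractor $\mathfrak A$. It equals the unstable set $\mathrm M^u(\mathcal N)$ of the set $\mathcal N$ of equilibria, and each full trajectory in $\mathfrak A$ approaches $\mathcal N$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}[Quasi-stability]\label{T3}
Assume in addition that $g'(0)>0$. There is a closed, bounded, forward invariant absorbing set $\mathfrak B$ on which \eqref{Lip} holds and on which, for some $c>0$,
\begin{equation}\label{QS}
\|S_tU^1_0-S_tU^2_0\|_\cH^2\le Ce^{-ct}\|U^1_0-U^2_0\|_\cH^2+C\sup_{0\le s\le t}\|u^1(s)-u^2(s)\|^2 .
\end{equation}
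If $m<5/3$, or if $f'$ is bounded below, \eqref{QS} holds on every bounded set.
\end{theorem}

\begin{theorem}[Properties of the attractor]\label{T4}
Under the hypotheses of Theorem \ref{T3}:
\begin{itemize}
\item[\bf(I)] $\mathfrak A$ has finite fractal dimension in $\cH$.
\item[\bf(II)] $\|u_{tt}(t)\|+\|u_t(t)\|_{H^1}+\|u(t)\|_{H^2}\le C$ on all full trajectories in $\mathfrak A$.
\item[\bf(III)] For $0<s\le1$ there is a generalized exponential attractor of finite fractal dimension in $\cH_{-s}$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sharpness]\label{T5}
Let Assumption \ref{A} hold with $m>5$. For every $A>0$ there is a bounded set $B\subset\cH$ with the following property. For every $T>0$ there is $U_0\in B$ such that any weak solution starting at $U_0$ which satisfies the energy inequality (that is, \eqref{EE} with $s=0$ and $\le$) obeys $\|u(t)\|_6\ge A$ on $[0,T]$. Thus there is no bounded absorbing set, and no global attractor, in $\cH$.
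\end{theorem}

The main new tool is a linear estimate. For $2\le p\le8/3$ and $|I|\le1$, solutions of $u_{tt}-\Delta u=G+\Phi$ with the Dirichlet condition satisfy
\begin{equation}\label{Str}
\|u\|_{\cX(I)}\le C\big(\|U\|_{L^\infty(I;\cH)}+\|u_t\|_{L^p(Q_I)}+\|G\|_{L^{p'}(Q_I)}+\|\Phi\|_{L^1(I;L^2)}\big).
\end{equation}
The extra integrability of $u_t$ exactly pays for the missing integrability of $G$.

\subsection{Earlier contributions and the methods used}
Denote the growth order of $f$ by $r$. Feireisl \cite{Fe} obtained well-posedness and an attractor for $r<6m/(m+1)$, $m<5$. Todorova and Yordanov \cite{TY} reached $(m,r)=(5/3,5)$ in $\R^3$ by means of a nonlinear multiplier. Liu, Meng, Han and Zhang \cite{LMHZ} developed this idea and obtained well-posedness and a regular attractor for $1<m\le5$, $r\le\min\{5,3m\}$, under a lower bound for $f'$. So the quintic case with $5/3\le m\le5$ is largely due to them. We include it because the additional proofs are short. On the torus, Liu, Meng and Zhang \cite{LMZ} added the subquintic region $1<m\le7/5$, $r\le7-2m$, for solutions with extra integrability. Our theorems cover the whole triangle $3m<r\le5$ left open in \cite{LMHZ}, with its critical side and with the Dirichlet condition.

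Without damping, Burq, Lebeau and Planchon \cite{BLP} constructed global Shatah--Struwe solutions in bounded domains; see also \cite{BSS}. For linear damping, Kalantarov, Savostianov and Zelik \cite{KSZ} proved that these solutions have a regular attractor. They point out that a bound of the Strichartz norm by the energy, and the uniqueness of arbitrary weak solutions, were both unavailable. Theorem \ref{T1} supplies both. Unconditional uniqueness at the critical exponent was known in higher dimensions \cite{Pl}, and uniqueness in $\R^3$ under a local energy inequality \cite{MP}. The three-dimensional problem is recorded as open in \cite{LMZZ}, where uniqueness in bounded domains is proved for $r\le25/7$. For the Schr\"odinger analogue see Chen, Holmer and Shen \cite{CHS}, who use a high-frequency smallness criterion of the same kind as Proposition \ref{small}.

Several ingredients are borrowed. The decomposition by the angle $\theta\ge N^{-1/3}$ to the boundary, with time intervals of length $\theta$, comes from Smith and Sogge \cite{SS} and from \cite{BSS}. In place of their wave packet parametrix, we follow each ray forward or backward in time, whichever leads into $\Omega$, and so need only the flat propagator. Nonconcentration uses the dilation identity as in \cite{ShS,BS,BLP}. We make it quantitative by counting concentration scales, in the spirit of Nakanishi \cite{Na} and Tao \cite{Tao}. Frequency-dependent time partitions are familiar from \cite{KT}. The treatment of differences for $m\ge5/3$ follows \cite{BL,LMHZ,LN}. As in \cite{LN}, the long-time analysis combines a variant of Ball's energy method \cite{Ball} with quasi-stability theory \cite{CL}.

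\section{Proof of Theorem \ref{T1}, First Part: The Strichartz Estimate}

In this section $2\le p\le8/3$. Here and below we fix
\[
q=16/5 .
\]

\subsection{Reflection across the boundary}
Let $d(x)=\dist(x,\Omega)$.

\begin{lemma}\label{refl}
There is a linear extension operator $\Ex$, bounded from $L^r(\Omega)$ to $L^r(\R^3)$ for all $r$, from $H^1_0(\Omega)$ to $H^1(\R^3)$ and from $H^{-1}(\Omega)$ to $H^{-1}(\R^3)$, such that
\begin{equation}\label{comm}
\Delta\Ex v=\Ex\Delta v+\dv(d\,\mathsf Bv)+\mathsf Cv,\qquad v\in H^1_0(\Omega).
\end{equation}
Here $\mathsf B$ and $\mathsf C$ are bounded from $H^1_0(\Omega)$ to $L^2(\R^3)$, and their values are supported in a fixed ball.
\end{lemma}

\begin{proof}
Let $\varrho$ be the reflection along normals in a tubular neighborhood $\mathcal O$ of $\Gamma$. Let $\zeta\in C_c^\infty(\Omega\cup\mathcal O)$ equal $1$ near $\overline\Omega$. Put $\Ex v=v$ in $\Omega$ and $\Ex v=-\zeta\,v\circ\varrho$ outside. The bounds in $L^r$ and $H^1$ are clear. On $\Gamma$ the matrix $D\varrho$ is the orthogonal reflection in the tangent plane. Hence the adjoint $\Ex^*\phi=\phi-|\det D\varrho|\,(\zeta\phi)\circ\varrho$ maps $H^1(\R^3)$ into $H^1_0(\Omega)$, which gives the bound in $H^{-1}$.

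If $v\in H^2\cap H^1_0$, then $\nabla v$ is normal on $\Gamma$, so $\Ex v\in H^2(\R^3)$. The difference $\Delta\Ex v-\Ex\Delta v$ vanishes in $\Omega$. Outside it equals $\sum b_{jk}\partial_j\partial_k(v\circ\varrho)$ plus lower-order terms, with smooth $b_{jk}$ vanishing on $\Gamma$. Extended by zero to $\Omega$, the $b_{jk}$ are Lipschitz and $|b_{jk}|\le Cd$. Writing the sum in divergence form gives \eqref{comm}. It extends to $H^1_0$ by density.
\end{proof}

Let $P_N$, $N=1,2,4,\dots$, be a Littlewood--Paley decomposition on $\R^3$, with $P_N=\varphi(|D|/N)$ for $N\ge2$. For $u(t)\in H^1_0(\Omega)$ put
\[
u_N=P_N\Ex u,\qquad a_N(t)=N^{-1/2}\|u_N(t)\|_{L^\infty(\Omega)} .
\]
Bernstein's inequality gives
\begin{equation}\label{bern}
a_N(t)\le C\|u_N(t)\|_{H^1}\le C\|\nabla u(t)\| .
\end{equation}

\subsection{Angular pieces of the flat propagator}
Fix a large $N$. Let $\theta$ run over the dyadic numbers in $[N^{-1/3},1]$, and let $\theta_0$ be the smallest one. Take an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $e\in S^2$, $\varsigma=\pm1$ and $\omega=\xi/|\xi|$ define
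\[
\chi^\varsigma_{\theta_0,e}(\xi)=\tfrac12\chi\Big(\frac{\omega\cdot e}{\theta_0}\Big),\qquad
\chi^\varsigma_{\theta,e}(\xi)=\Big[\chi\Big(\frac{\omega\cdot e}\theta\Big)-\chi\Big(\frac{2\omega\cdot e}\theta\Big)\Big]\mathbf 1_{\{\varsigma\omega\cdot e>0\}}\quad(\theta>\theta_0).
\]
For each $e$ these functions add up to $1$. On their supports $|\omega\cdot e|\le2\theta$, and $\varsigma\omega\cdot e\ge\theta/2$ if $\theta>\theta_0$. For $|\xi|\sim N$, each derivative along $e$ costs a factor $(\theta N)^{-1}$ and each derivative orthogonal to $e$ costs $N^{-1}$.

Let $\tilde\varphi\in C_c^\infty(0,\infty)$ equal $1$ on the support of $\varphi$. For $\tau\ge0$ put
\[
M_\theta(\tau)\phi=\sup_{x,e,\varsigma}\big|e^{i\varsigma\tau|D|}\chi^\varsigma_{\theta,e}(D)\tilde\varphi(|D|/N)\phi\,(x)\big| .
\]
Let $J_{1/N}=[0,1/N]$, and $J_\ell=(\ell/2,\ell]$ for dyadic $\ell>1/N$.

\begin{lemma}\label{disp}
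For $r\in\{2,p',p\}$ one has $\|M_\theta(\cdot)\phi\|_{L^q(J_\ell)}\le CN^{3/2-1/q}A_r\|\phi\|_r$, where, respectively,
\[
A_2=\theta^{1-2/q},\qquad A_{p'}=\theta^{1/8}N^{\frac12-\frac1p}\ell^{\frac2p-1},\qquad A_p=\theta^{1/8}N^{\frac1p-\frac12}\ell^{1-\frac2p}.
\]
Consequently, for $1\le a\le q$,
\begin{equation}\label{inhom}
\Big\|\int_{\sigma\in I,\ |\sigma-t|\in J_\ell}M_\theta(|\sigma-t|)\phi(\sigma)\,d\sigma\Big\|_{L^q_t}\le CN^{\frac32-\frac1q}\,\ell^{1-\frac1a}A_r\|\phi\|_{L^a(I;L^r)} .
\end{equation}
In the estimates with $A_2$, one may replace $J_\ell$ by $[0,\ell]$ with any $\ell>0$.
\end{lemma}

\begin{proof}
It suffices to fix $\varsigma$ and to bound the linear operator $\mathcal T$ obtained from an arbitrary measurable choice $x(\tau)$, $e(\tau)$.

In the kernel of $\mathcal T\mathcal T^*$ integrate first in $|\xi|$. This bounds the kernel by $CN^3\mathcal J$, where
\[
\mathcal J=\int_{|\omega\cdot e|\le2\theta}(1+|z\cdot\omega-s|)^{-2}\,d\omega,\qquad z=N(x(\tau)-x(\tau')),\quad |s|=N|\tau-\tau'|,
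\]
and $e=e(\tau)$. We claim that
\begin{equation}\label{J}
\mathcal J\le C\min\{|s|^{-1},\ \theta|s|^{-1/2}\}.
\end{equation}
Since $\mathcal J\le C\theta$, we may assume $|s|\ge1$. Integration over the whole sphere gives $\mathcal J\le C/|z|$. Write $z=z'+z_3e$ with $z'\perp e$.

Suppose $|z'|\le|s|/4$. If $\theta|z_3|\le|s|/8$, then $\mathcal J\le C\theta s^{-2}$. Otherwise $\mathcal J\le C/|z|\le C\theta/|s|$.

Suppose $|z'|>|s|/4$. Then $\mathcal J\le C/|s|$, which suffices if $\theta>1/4$. If $\theta\le1/4$, integrate over each circle $\omega\cdot e=\text{const}$ and use $\int_0^{2\pi}(1+|A\cos\alpha-B|)^{-2}d\alpha\le CA^{-1/2}$. This gives $\mathcal J\le C\theta|s|^{-1/2}$, and \eqref{J} is proved.

For $2<q_0\le4$, \eqref{J} implies $\mathcal J\le C\theta^{2-4/q_0}|s|^{-2/q_0}$. By the Hardy--Littlewood--Sobolev inequality,
\begin{equation}\label{L2}
\|\mathcal T\|_{L^2\to L^{q_0}(0,\infty)}\le CN^{3/2-1/q_0}\theta^{1-2/q_0}.
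\end{equation}
With $q_0=q$ this is the estimate with $A_2$.

In polar coordinates one sees that the kernel of $e^{\pm i\tau|D|}\tilde\varphi(|D|/N)$ is bounded by
\[
CN^3(1+N|x|)^{-1}\big(1+N\big||x|-\tau\big|\big)^{-3}.
\]
The multiplier $\chi^\varsigma_{\theta,e}$, cut off to $|\xi|\sim N$, has a kernel that is uniformly bounded in $L^1$. Hence
\[
\|\mathcal T\|_{L^1\to L^\infty(J_\ell)}\le CN^2/\ell,\qquad \|\mathcal T\|_{L^\infty\to L^\infty(J_\ell)}\le CN\ell .
\]
Interpolate each of these with \eqref{L2} for $q_0=2q/p\in[12/5,16/5]$, giving \eqref{L2} the weight $2/p$. Since $2/p-2/q\ge1/8$, we obtain $A_{p'}$ and $A_p$. Finally, \eqref{inhom} follows from H\"older's inequality in $\sigma$ and Minkowski's inequality in $L^{q/a}_t$.
\end{proof}

\subsection{The estimate at a fixed frequency}

\begin{proposition}\label{freq}
Let $I=[t_0,t_1]$ with $|I|\le1$. Let $U:I\to\cH$ be weakly continuous, and let $u_{tt}-\Delta u=G+\Phi$ with $\Phi\in L^1(I;L^{6/5})$. Suppose that
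\[
\sup_I\|U\|_\cH+\|u_t\|_{L^p(Q_I)}+\|G\|_{L^{p'}(Q_I)}\le R .
\]
Then there are numbers $\delta_N\ge0$ with $\sum_N\delta_N^q\le CR^q$ such that
\begin{equation}\label{freqest}
\Big(N\int_Ia_N^q\,dt\Big)^{1/q}\le\delta_N+C\|P_N\Ex\Phi\|_{L^1(I;L^2)} .
\end{equation}
The constant $C$ depends only on $\Omega$ and $p$.
\end{proposition}

\begin{proof}
By \eqref{bern} we may take $N$ large. By Lemma \ref{refl}, $w=u_N$ belongs to $W^{2,1}(I;L^2(\R^3))$ and solves
\[
w_{tt}-\Delta w=\phi:=P_N\big[\Ex G+\Ex\Phi-\mathsf Cu-\dv(d\,\mathsf Bu)\big].
\]

\emph{Step 1: a two-sided representation formula.} There is $r_0\in(0,1)$ such that for each $x\in\Omega$ some unit vector $e=e(x)$ satisfies $B(x+r_0e,r_0)\subset\Omega$. (Near $\Gamma$, take the inward normal at the nearest boundary point.) For $y\notin\Omega$ we then have $d(y)\le|y-x-r_0e|-r_0$, and therefore
\begin{equation}\label{ball}
(x-y)\cdot e\ge d(y)-|x-y|^2/(2r_0).
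\end{equation}
Put $\gamma=N^{(p-2)/(6-2p)}$. Since $2\le p\le8/3$,
\begin{equation}\label{gamma}
1\le\gamma\le N,\qquad \gamma^{3/p-1}=N^{1/2-1/p}.
\end{equation}
Fix $t\in(t_0,t_1)$, $\theta$ and $\varsigma$, and write
\[
\tau=|\sigma-t|,\qquad \iota=\operatorname{sgn}(\sigma-t),\qquad s=\gamma-i\varsigma|\xi|,\qquad \zeta(\sigma)=\Big(1-\frac{16\tau}{r_0\theta}\Big)_+ .
\]
The function $\Psi(\sigma)=\zeta e^{-s\tau}(s\hat w_t-\iota|\xi|^2\hat w)(\sigma,\xi)$ has the jump $-2|\xi|^2\hat w(t,\xi)$ at $\sigma=t$. Differentiating it elsewhere and using $\hat w_{tt}+|\xi|^2\hat w=\hat\phi$, we find
\begin{equation}\label{rep}
2|\xi|^2\hat w(t)=\int_Ie^{-s\tau}\Big[\zeta s\hat\phi-\iota\zeta(s^2+|\xi|^2)\hat w_t+\zeta'\big(s\hat w_t-\iota|\xi|^2\hat w\big)\Big]d\sigma-\Psi(t_1)+\Psi(t_0).
\end{equation}
Given $x\in\Omega$, multiply \eqref{rep} by $\chi^\varsigma_{\theta,e(x)}/(2|\xi|^2)$, invert the Fourier transform at $x$, and sum over $\theta$ and $\varsigma$. The result is $w(t,x)$.

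We estimate the terms with a given $\theta$ in the norm $N^{1/q-1/2}\|\cdot\|_{L^q(I;L^\infty(\Omega))}$, which is the norm on the left of \eqref{freqest}.

\emph{Step 2: all terms except the reflection error.} Note that $s^2+|\xi|^2=\gamma(\gamma-2i\varsigma|\xi|)$. So the multipliers $Ns/|\xi|^2$ and $N(s^2+|\xi|^2)/(\gamma|\xi|^2)$, cut off to $|\xi|\sim N$, are uniformly bounded on every $L^r$. They do not depend on $x$. Also $e^{-\gamma\tau}\le Ce^{-\gamma\ell/2}$ on $J_\ell$, because $\gamma\le N$.

For the term with $G$, use \eqref{inhom} with $a=r=p'$. By \eqref{gamma}, it contributes at most $\|P_N\Ex G\|_{L^{p'}_{t,x}}$ times
\[
C\theta^{1/8}N^{\frac12-\frac1p}\sum_\ell e^{-\gamma\ell/2}\ell^{\frac3p-1}\le C\theta^{1/8}N^{\frac12-\frac1p}\gamma^{1-\frac3p}=C\theta^{1/8}.
\]
For the term with $s^2+|\xi|^2$, use $a=r=p$. It contributes at most $\|w_t\|_{L^p_{t,x}}$ times
\[
C\theta^{1/8}N^{\frac1p-\frac12}\,\gamma\sum_\ell e^{-\gamma\ell/2}\ell^{2-\frac3p}\le C\theta^{1/8}N^{\frac1p-\frac12}\gamma^{\frac3p-1}=C\theta^{1/8}.
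\]
For the term with $\zeta'$, use $A_2$ with $a=q$ and $\ell=\theta$. It contributes at most $\|(\nabla w,w_t)\|_{L^qL^2}$ times
\[
C\theta^{-1}\theta^{1-1/q}\theta^{1-2/q}=C\theta^{1/16}.
\]
The terms with $\Ex\Phi$, $\mathsf Cu$ and $\Psi(t_j)$ contribute at most
\[
C\theta^{1-2/q}\Big(\|P_N\Ex\Phi\|_{L^1L^2}+\|P_N\mathsf Cu\|_{L^1L^2}+\sum_{j=0,1}\|(\nabla w,w_t)(t_j)\|\Big).
\]
All these bounds can be summed in $\theta$. The map $v\mapsto(P_Nv)_N$ is bounded from $L^2$ to $\ell^2L^2$. By interpolation with $L^1$ and $L^\infty$, it is bounded from $L^{p'}$ to $\ell^pL^{p'}$ and from $L^p$ to $\ell^pL^p$. Since $p\le q$, Minkowski's inequality shows that all the norms above, except that of $\Phi$, form sequences with $\ell^q$ norm at most $CR$.

\emph{Step 3: the reflection error.} The remaining term is
\[
\int_I\zeta e^{-\gamma\tau}\int_{\R^3\setminus\Omega}\mathcal K(\tau,x-y)\cdot d(y)\,\mathsf Bu(\sigma,y)\,dy\,d\sigma,\qquad
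\mathcal K(\tau,z)=\int e^{i\psi}\chi^\varsigma_{\theta,e}\,b\,d\xi .
\]
Here $\psi=z\cdot\xi+\varsigma\tau|\xi|$, and $b$ is a constant multiple of $s\xi|\xi|^{-2}\varphi(|\xi|/N)$, a symbol of order zero independent of $x$. Let $\epsilon=1/200$ and $L_0=N^\epsilon/(\theta N)$. We claim that
\begin{equation}\label{negl}
|\mathcal K(\tau,x-y)|\le C\qquad\text{if }\ y\notin\Omega,\quad \tau\le r_0\theta/16,\quad L:=d(y)+\theta\tau\ge L_0 .
\end{equation}

Let $z=x-y$. If $|z|\ge2\tau+L_0$, the derivative of $\psi$ in the direction of $z$ is at least $|z|/2$. Its derivatives of order $j\ge2$ are $O(|z|N^{1-j})$. Each integration by parts in that direction gains $C(\theta N|z|)^{-1}\le CN^{-\epsilon}$, and \eqref{negl} follows.

If $|z|<2\tau+L_0$, then \eqref{ball} gives $z\cdot e\ge d(y)-\theta\tau/4-L_0^2/r_0$, and $L_0^2=o(L_0)$ as $N\to\infty$. For $\theta>\theta_0$ we have $\varsigma\tau\,\omega\cdot e\ge\theta\tau/2$ on the support of the symbol. For $\theta=\theta_0$ we have $|\tau\omega\cdot e|\le2\theta\tau$ and $\theta\tau\le\theta_0^2\le8/(\theta_0N)=o(L_0)$. In both cases, for large $N$,
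\[
\partial_e\psi=z\cdot e+\varsigma\tau\,\omega\cdot e\ge d(y)+\theta\tau/4-o(L_0)\ge L/8 .
\]
Moreover $|\partial_e^j\psi|\le C\tau N^{1-j}\le CL(\theta N)^{1-j}$ for $j\ge2$. Each integration by parts along $e$ gains $C(\theta NL)^{-1}\le CN^{-\epsilon}$. This proves \eqref{negl}.

By \eqref{negl}, the region where $d(y)>L_0$ or $\tau>L_0/\theta$ contributes at most $CN^{1/q-1/2}R$. On the rest, apply \eqref{inhom} with $A_2$, $a=q$ and $\ell=L_0/\theta$ to the function $b(D)\cdot(\mathbf 1_{\{d\le L_0\}}d\,\mathsf Bu)$, whose $L^2$ norm is at most $CL_0R$. The contribution is at most
\[
CNL_0(L_0/\theta)^{1-1/q}\theta^{1-2/q}R\le CN^{2\epsilon-1+1/q}\theta^{-2}R\le CN^{2\epsilon-1/48}R\le CN^{-1/100}R .
\]
There are $O(\log N)$ values of $\theta$, so these contributions also belong to $\ell^q$.
\end{proof}

\subsection{Proof of \eqref{Str}}
Fix $t$. Let $A=\sup_NN^{1/q}a_N$ and $\Theta=(\sum_NN^2|u_N|^2)^{1/2}$, so that $\|\Theta\|\le C\|\nabla u\|$. In $\Omega$,
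\[
|u|\le\sum_N\min\{AN^{3/16},\ \Theta/N\}\le CA^{16/19}\Theta^{3/19}.
\]
Hence
\begin{equation}\label{GN}
\|u\|_{38/3}^{19/5}\le C\|\nabla u\|^{3/5}\sum_NNa_N^q .
\end{equation}
Integrate in time, and use \eqref{freqest} together with $\sum_N\|P_N\Ex\Phi\|_{L^1L^2}^2\le C\|\Phi\|^2_{L^1L^2}$. This gives \eqref{Str}. \qed

\section{Proof of Theorem \ref{T1}, Second Part: Weak Solutions and the Dynamical System}

We say that a weak solution is \emph{bounded by $R$ on $I$} if $\sup_I\|U\|_\cH+\|u_t\|_{L^p(Q_I)}\le R$. If $|I|\le1$, then also $\|g(u_t)\|_{L^{p'}(Q_I)}\le C_R$. By \eqref{g} and \eqref{flow}, a solution satisfying \eqref{EE} is bounded on $\R^+$ in terms of $\|U_0\|_\cH$. If $g\equiv0$ and $p=2$, the same is true on unit intervals. This is all that is used below when $m<5/3$, so the undamped case needs no separate proof.

\subsection{Preliminaries}
We use two classical facts. The first is the energy identity of \cite{LS,St}. If $Z=(z,z_t)$ is weakly continuous in $\cH$, $z_t\in L^p(Q_I)$, and
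\[
z_{tt}-\Delta z=G\in\mathcal Y:=L^{p'}(Q_I)+L^1(I;L^2),
\]
then $Z\in C(I;\cH)$, and $\frac12\|Z\|_\cH^2$ is absolutely continuous with derivative $\int_\Omega Gz_t$. (One may test with symmetric difference quotients as in \cite[Section 3.2]{LN}. They converge to $z_t$ in $L^p$ and weakly-$*$ in $L^\infty L^2$.)

Consequently a weak solution with $f(u)\in\mathcal Y$ is continuous in $\cH$ and satisfies \eqref{EE}. Here the chain rule for $F(u)$ is applied for almost every $x$, with $f(u)u_t\in L^1(Q_I)$. For two such solutions $u,v$ put
\[
z=u-v,\qquad V=\int_0^1f'(v+\sigma z)\,d\sigma,\qquad \cD=\int_\Omega(g(u_t)-g(v_t))z_t\,dx\ge0 .
\]
Then
\begin{equation}\label{diff}
\frac12\frac d{dt}\|Z\|_\cH^2+\cD=-\int_\Omega Vzz_t\,dx .
\end{equation}

The second fact concerns the Lipschitz sources $f_n=f\circ T_n$, where $T_n(s)=\max\{-n,\min\{s,n\}\}$. By monotone operator theory \cite{LS,Barbu}, problem \eqref{P} with $f_n$ has a unique global weak solution $u^n$, and it satisfies the energy equality. If $m\le3$ and $U_0\in\cH_1$, this solution is \emph{strong}: locally in time, $U^n\in L^\infty\cH_1$ and $u^n_{tt}\in L^\infty L^2$. For large $n$ the $f_n$ satisfy \eqref{flow} and $|f_n(s)|\le C(1+|s|^5)$ with uniform constants.

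For $k\ge1$ let $\beta_{k,n}(s)=|T_ns|^{k-1}s$. Sobolev's inequality, applied to $|T_nv|^{(k-1)/2}v$, gives
\begin{equation}\label{sob}
\|v\beta_{k,n}(v)\|_3\le C_k\int_\Omega\beta_{k,n}'(v)|\nabla v|^2\,dx,\qquad v\in H^1_0 .
\end{equation}
The next lemma is from \cite{TY,LMHZ}.

\begin{lemma}\label{mult}
Let $k=\min\{3m-2,5/m\}\in[1,3]$. A weak solution bounded by $R$ on $I$, $|I|\le1$, satisfies
\[
\int_I\|u\|_{3k+3}^{k+1}\,dt+\iint_{Q_I}|u|^{k+5}\le C_R .
\]
The same bound holds for the solutions $u^n$, uniformly in $n$.
\end{lemma}

\begin{proof}
We may assume $m>1$. Let $\beta=\beta_{k,j}$, $v=|T_ju|$ and $A(t)=\|u\beta(u)\|_3$. Then $\int_\Omega v^{k-1}u^6\le A\|u\|_6^4$, and $\|\beta(u)\|\le C_R$. Test the equation with $\beta(u)\in L^\infty H^1_0\cap W^{1,\infty}L^2$. By \eqref{sob} and \eqref{flow},
\[
\int_IA\,dt\le C_R+C\iint_{Q_I}\big(v^{k-1}u_t^2+|g(u_t)||\beta(u)|\big).
\]
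The inequalities $k\le3m-2$ and $k\le5/m$ give, respectively,
\[
v^{(k-1)p/(p-2)}\le1+v^{k-1}u^6,\qquad |\beta(u)|^p\le1+v^{k-1}u^6 .
\]
By Young's inequality the last integral is therefore at most $\eps\int_IA\,dt+C_{R,\eps}$. Absorb the first term and let $j\to\infty$.
\end{proof}

\begin{lemma}\label{ell}
If $v\in H^1_0$ and $-\Delta v+f(v)=\ell\in L^2$, then $\|v\|_{H^2}$ is bounded in terms of $\|\nabla v\|$ and $\|\ell\|$.
\end{lemma}

\begin{proof}
Test with $\beta_{3,n}(v)$ and let $n\to\infty$. This gives $\|v\|_{12}^4\le C(\|\ell\|\|v\|_6^3+\|v\|_4^4)$. Hence $f(v)$ is bounded in $L^2$, and linear elliptic regularity applies.
\end{proof}

Finally, let $\mathcal C\subset H^1_0$ be compact and $\eps>0$. Since $\|(|v|-\Lambda)_+\|_6\to0$ uniformly on $\mathcal C$, there are $\Lambda$ and $K$, depending on $\mathcal C$ and $\eps$, such that all $u,v$ within distance $\eps$ of $\mathcal C$ satisfy
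\begin{equation}\label{tail}
|V|\le K+C\mathsf r^4,\qquad \|\mathsf r\|_6\le C\eps,\qquad\text{where }\ \mathsf r=(|u|-\Lambda)_++(|v|-\Lambda)_+ .
\end{equation}
In particular, if $\eps$ is below a fixed $\eps_1>0$,
\begin{equation}\label{form}
\int_\Omega|V|z^2\,dx\le\tfrac14\|\nabla z\|^2+K\|z\|^2 .
\end{equation}

\subsection{The range $5/3\le m\le5$}\label{large}
Here $k+5=5p'$. By Lemma \ref{mult}, every weak solution has $f(u)\in L^{p'}(Q_I)$. It is therefore continuous in $\cH$ and satisfies \eqref{EE}.

\emph{Existence.} The solutions $u^n$ are uniformly bounded on $[0,T]$, and $f_n(u^n)$ is bounded in $L^{p'}$. Along a subsequence, $U^n(t)\rightharpoonup U(t)$ for each $t$, $u^n\to u$ in $C([0,T];L^2)$, $u^n_t\rightharpoonup u_t$ in $L^p$, and $f_n(u^n)\rightharpoonup f(u)$, $g(u^n_t)\rightharpoonup\bar g$ in $L^{p'}$. The limit solves the equation with $\bar g$ in place of $g(u_t)$. Fatou's lemma and the energy identity for the limit give
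\[
\limsup_n\iint g(u^n_t)u^n_t\le E(U_0)-E(U(T))=\iint\bar gu_t .
\]
Hence $\iint(\bar g-g(v))(u_t-v)\ge0$ for all $v\in L^p$. Minty's argument yields $\bar g=g(u_t)$.

\emph{Uniqueness and dependence on the data.} Define $r$ by $3/r=2/3-1/p$. By \eqref{f} and H\"older's inequality,
\[
\|V_t\|_{3/2}\le C(\|u_t\|_p+\|v_t\|_p)(1+\|u\|_r^3+\|v\|_r^3),\qquad \|u\|_r^{3p'}\le\|u\|_{3k+3}^{k+1}\|u\|_6^{4-2p'} .
\]
Put $\mathcal E=\frac12\|Z\|_\cH^2+\frac12\int_\Omega Vz^2+\frac K2\|z\|^2$. From \eqref{diff} and Lemma \ref{mult} we get, with $\psi=C\|V_t\|_{3/2}$,
\begin{equation}\label{Elarge}
\mathcal E'+\cD\le K\|z\|\|z_t\|+\psi\|Z\|_\cH^2,\qquad \int_s^t\psi\le C_R(1+t-s)^{1/p'} .
\end{equation}
If $f'\ge-K$, then $\mathcal E$ is equivalent to $\|Z\|_\cH^2$, and Gronwall's lemma gives \eqref{Lip}.

In general, \eqref{form} gives this equivalence as long as $u$ and $v$ stay within $\eps_1$ of a compact set. Taking for this set the union of two orbits over $[0,T]$ proves uniqueness. Now take the orbit of $U_0$. A continuity argument shows that solutions starting close to $U_0$ stay within $\eps_1$ of this orbit on $[0,T]$. Applying \eqref{Elarge} to any two of them gives the local Lipschitz property.

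\subsection{The range $1\le m<5/3$: an a priori bound}

\begin{proposition}\label{apriori}
Let $u$ be a strong solution of \eqref{P}, bounded by $R$ on an interval $I$ of length $T\le1$. Then $\|u\|_{\cX(I)}\le C(R,T)$.
\end{proposition}

In this subsection constants may depend on $R$ and $T$. We extend $u$ by zero outside $\Omega$. Put
\[
W(s)=F(s)+\tfrac12K_fs^2\ge0,\qquad H=h+K_fu-g(u_t),\qquad \mathsf e=\tfrac12u_t^2+\tfrac12|\nabla u|^2+W(u).
\]
Then $u_{tt}-\Delta u+W'(u)=H$ in $Q_I$, and $\|H\|_{L^{p'}(Q_I)}\le C$. Since $u\in H^2(Q_I)\cap L^\infty(Q_I)$, the multiplier identities below are justified. The outer normal is denoted by $\mathbf n$.

\begin{lemma}\label{grad}
$\|\nabla u\|_{L^p(Q_I)}+\|\partial_{\mathbf n}u\|_{L^2(\Gamma\times I)}\le C$.
\end{lemma}

\begin{proof}
For smooth $\psi$ vanishing on $\Gamma\times I$,
\[
\iint(\nabla u\cdot\nabla\psi+u_t\psi_t)=\iint\big[2u_t\psi_t+(h-g(u_t)-f(u))\psi\big]-(u_t,\psi)\Big|_{t_0}^{t_1}.
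\]
Let $1/r=1/p+1/3$. Since $p'\ge8/5$, the $W^{1,p'}(Q_I)$ norm of $\psi$ controls its norms in $L^p(Q_I)$ and $L^{p'}(I;L^{r'})$, and its traces at $t_0,t_1$ in $L^2(\Omega)$. With $k=3m-2$ we have $\|u\|_{5r}^{5p}\le\|u\|_{3k+3}^{k+1}\|u\|_6^{2p+4}$. So Lemma \ref{mult} bounds $f(u)$ in $L^p(I;L^r)$. The right side above is therefore at most $C\|\psi\|_{W^{1,p'}}$.

Extend $u$ evenly in time to the compact manifold with boundary $\overline\Omega\times(\R/2T\mathbb Z)$. We have just bounded $(\Delta+\partial_t^2)u$ in $W^{-1,p}$ there. The Dirichlet Laplacian is an isomorphism from $W^{1,p}_0$ onto $W^{-1,p}$, so the first bound follows.

Next multiply the equation by $X\cdot\nabla u$, where $X$ is a smooth extension of $\mathbf n$. This gives
\[
\iint_{\Gamma\times I}|\partial_{\mathbf n}u|^2\le C\sup_I\int\mathsf e\,dx+C\iint|H||\nabla u|\le C. \qedhere
\]
\end{proof}

Fix $\eta>0$. A \emph{bubble} is a triple $(t,x,\rho)$ with $t\in I$, $\rho=\lambda^{-2}$ and $\lambda\in\{1,2,4,\dots\}$, such that
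\begin{equation}\label{bubble}
\int_{B(x,\rho)\cap\{\lambda\le|u(t)|<2\lambda\}}W(u(t))\ge\eta .
\end{equation}
Its \emph{center} is $(t,x)$. Its \emph{size} relative to a point $(t_*,x_*)$ is $|t-t_*|+|x-x_*|+\rho$.

\begin{lemma}\label{scales}
There is $n_0=n_0(R,T,\eta)$ such that, relative to the center of any bubble, the sizes of all bubbles lie in at most $n_0$ intervals $[2^j,2^{j+1})$.
\end{lemma}

\begin{proof}
Move the given center to the origin. Consider the measure
\[
d\mathfrak m=|H|\Big(|u_t|+|\nabla u|+\frac{|u|}{|x|}\Big)dx\,dt\Big|_{Q_I}+|\partial_{\mathbf n}u|^2dS\,dt\Big|_{\Gamma\times I}+\Big(\mathsf e+\frac{u^2}{|x|^2}\Big)dx\Big|_{t=0}.
\]
By Lemma \ref{grad} and Hardy's inequality in $L^p$ and $L^2$, its total mass is at most $C$. Let $\delta\in(0,1/4)$ and $\sigma_0=\sigma_0(\delta)>0$ be small. Call $\sigma$ \emph{good} if
\[
\sigma\le\sigma_0\quad\text{and}\quad \mathfrak m\{\delta^2\sigma\le|t|+|x|\le3\sigma\}\le\delta^3 .
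\]
Sizes of bubbles are bounded above. For values of $\sigma$ in distinct dyadic intervals, the sets just written overlap at most $C\log(1/\delta)$ times. So the sizes that are not good lie in at most $C(\delta)$ dyadic intervals. It remains to show that no bubble has a good size, once $\delta$ is small in terms of $R,T,\eta$.

Suppose $(t_1,x_1,\rho)$ has the good size $\sigma$. The sign of $H$ plays no role, so we may assume $t_1\ge0$. Put $a=\delta^2\sigma$, $\tau=a+t$, $\tau_1=a+t_1$ and $Lu=u_t+\partial_ru$. Integrate $\partial_t\mathsf e-\dv(u_t\nabla u)=Hu_t$ over the part of $Q_I$ where $0\le t\le t_1$ and $\tau\le|x|\le3\sigma-t$. There is no flux through $\Gamma$, and we obtain
\begin{equation}\label{ext}
\int_{\tau_1\le|x|\le2\sigma}\mathsf e(t_1)\,dx+\frac12\int_0^{t_1}\!\!\int_{|x|=\tau}(Lu)^2\,dS\,dt\le\delta^3 .
\end{equation}
Since $B(x_1,\rho)\subset B(0,\sigma)$, at least $\eta-\delta^3$ of the integral \eqref{bubble} comes from $\{|x|<\tau_1\}$.

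\emph{Case 1: $\tau_1\le\delta\sigma$.} As $B(x_1,\rho)$ meets $\{|x|<\tau_1\}$, we have $\sigma\le2\rho+2\delta\sigma$, so $\rho\ge\sigma/4$. The integrand in \eqref{bubble} is at most $C\rho^{-3}$. Hence $\eta-\delta^3\le C\delta^3$, which is false for small $\delta$.

\emph{Case 2: $\tau_1>\delta\sigma$.} Let $v(\tau,\omega)=u(\tau-a,\tau\omega)$, $\omega\in S^2$. The trace inequality on $\{a\le|x|\le2a\}$ at $t=0$ gives $a\|v(a)\|^2_{L^2(S^2)}\le C\delta^3$. By \eqref{ext} and the Cauchy--Schwarz inequality, $\|v(\tau)-v(a)\|_{L^2(S^2)}^2\le2\delta^3/a$. Since $\tau\le2\sigma$,
\begin{equation}\label{trace}
\frac1\tau\int_{|x|=\tau}u^2\,dS\le C\delta^3\,\frac\tau a\le C\delta,\qquad a\le\tau\le\tau_1 .
\end{equation}

Let $\mathsf M=\tau u_t+x\cdot\nabla u+u$. The dilation identity reads
\begin{gather*}
\partial_t\mathsf Q-\dv\mathsf P=4W-uW'+H\mathsf M,\\
\mathsf Q=\tau\mathsf e+u_t(x\cdot\nabla u+u),\qquad \mathsf P=\mathsf M\nabla u+x\big(\tfrac12u_t^2-\tfrac12|\nabla u|^2-W\big).
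\end{gather*}
Integrate it over the part of the cone $\{|x|<a+t\}$ inside $\Omega$, from time $0$ to time $\tau-a$, where $\tau\le\tau_1$. Put $w(\tau)=\int_{|x|<\tau}W(u(\tau-a))\,dx$. The terms are as follows.

\begin{itemize}
\item \emph{Top.} We have
\[
\int_{|x|<\tau}\Big|\nabla u+\frac{xu}{|x|^2}\Big|^2=\int_{|x|<\tau}|\nabla u|^2+\frac1\tau\int_{|x|=\tau}u^2,\qquad x\cdot\nabla u+u=x\cdot\Big(\nabla u+\frac{xu}{|x|^2}\Big).
\]
So \eqref{trace} gives $\int_{|x|<\tau}\mathsf Q\ge\tau w(\tau)-C\delta\tau$.
\item \emph{Bottom.} $\int_{|x|<a}\mathsf Q(0)\le Ca$.
\item \emph{Mantle.} There $\mathsf Q+\mathsf P\cdot x/|x|=|x|(Lu)^2+uLu\le2|x|(Lu)^2+u^2/|x|$. By \eqref{ext} and \eqref{trace}, the contribution is at most $C\delta\tau$.
\item \emph{Boundary and forcing.} On $\Gamma$ we have $\mathsf P\cdot\mathbf n=\frac12(x\cdot\mathbf n)|\partial_{\mathbf n}u|^2$. This term and $H\mathsf M$ contribute at most $\int(a+t)\,d\mathfrak m$ over the cone. Splitting at $t+|x|=a$ bounds this by $Ca+\delta^3\tau$.
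\item \emph{Interior.} Since $W\ge0$, we may assume $\mu<4$ in \eqref{defoc}. With $\vartheta=4-\mu\in(0,1)$ we get $4W-uW'\le\vartheta W+\delta u^6+C_\delta$. Choose $\sigma_0$ with $C_\delta\sigma_0^3\le\delta$. The contribution is at most $\vartheta\int_a^\tau w+C\delta\tau$.
\end{itemize}
Altogether,
\[
\tau w(\tau)\le Ca+C\delta\tau+\vartheta\int_a^\tau w,\qquad a\le\tau\le\tau_1 .
\]
Thus $\frac d{d\tau}\big(\tau^{-\vartheta}\int_a^\tau w\big)\le C\tau^{-\vartheta-1}(a+\delta\tau)$. Integrating and substituting back gives
\[
w(\tau_1)\le C(a/\tau_1)^{1-\vartheta}+C\delta\le C\delta^{1-\vartheta}.
\]
This contradicts $w(\tau_1)\ge\eta-\delta^3$ for small $\delta$.
\end{proof}

For dyadic $\lambda\ge1$ and $\eps>0$ put
\[
\phi_\lambda(t)=\int_{\{\lambda\le|u(t)|<2\lambda\}}W(u(t))\,dx,\qquad I_\lambda=\{t\in I:\ \phi_\lambda(t)>\eps\}.
\]

\begin{lemma}\label{count}
$\sum_\lambda\lambda^2|I_\lambda|\le C(R,T,\eps)$.
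\end{lemma}

\begin{proof}
Let $t\in I_\lambda$. Tile $\R^3$ by cubes $\mathcal Q$ of side $\lambda^{-2}$, and let $\phi_{\mathcal Q}$ be the part of $\phi_\lambda(t)$ coming from $\mathcal Q$. Sobolev's inequality on $\mathcal Q$, applied to $v=(|u|-\lambda/2)_+$, gives
\[
\phi_{\mathcal Q}^{1/3}\le C\|v\|^2_{L^6(\mathcal Q)}\le C\int_{\mathcal Q}(|\nabla v|^2+\lambda^4v^2)\le C\int_{\mathcal Q}(|\nabla u|^2+u^6).
\]
Hence $\eps<\sum\phi_{\mathcal Q}\le C\max\phi_{\mathcal Q}^{2/3}$. So there is a bubble $(t,x,\lambda^{-2})$ with $\eta=c\,\eps^{3/2}$.

For each $\lambda$, choose a maximal $\lambda^{-2}$-separated subset of $I_\lambda$ and one such bubble at each of its points. The resulting family has at least $\frac12\sum\lambda^2|I_\lambda|$ members. We bound the cardinality of any finite subfamily $\mathcal F_0$.

For a finite subfamily $\mathcal F$, let $\mathsf D(\mathcal F)$ be the larger of its largest radius and the diameter of its set of centers, in the metric $|t|+|x|$. At most $404$ members have radius above $\mathsf D(\mathcal F)/100$: there are at most four such radii, and at most $101$ times for each. The other members can be split into at most $C_*$ families with $\mathsf D\le\mathsf D(\mathcal F)/100$, where $C_*$ is an absolute constant.

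So if $\#\mathcal F_0$ exceeds a number depending only on $n_0$, there are nonempty families $\mathcal F_0\supset\dots\supset\mathcal F_{n_0}$ with $\mathsf D(\mathcal F_{j+1})\le\mathsf D(\mathcal F_j)/100$. Relative to the center of a member of $\mathcal F_{n_0}$, each $\mathcal F_j$ contains a bubble of size between $\mathsf D(\mathcal F_j)/2$ and $2\mathsf D(\mathcal F_j)$. These sizes lie in $n_0+1$ distinct dyadic intervals, contradicting Lemma \ref{scales}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
For $|s|\ge1$ and $|y|\le|s|$, Taylor's formula gives $0\le W(s)+yW'(s)+C_0s^4y^2$. If $C_0$ is large we may take $y=-W'(s)/(2C_0s^4)$. This gives $W'(s)^2\le Cs^4W(s)$, and so
\[
\|f(u)\|\le C+C\sum_\lambda\lambda^2\phi_\lambda^{1/2}.
\]
We have $\phi_\lambda\le C\min\{1,\lambda^{-6}\|u\|_{12}^{12}\}$, and
\[
\sum_\lambda\lambda^2\min\{\eps^{1/2},\lambda^{-3}\|u\|_{12}^6\}\le C\eps^{1/6}\|u\|_{12}^4 .
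\]
Therefore
\begin{equation}\label{fsplit}
\|f(u(t))\|\le C_1\eps^{1/6}\|u(t)\|_{12}^4+b(t),\qquad b=C+C\sum_\lambda\lambda^2\mathbf 1_{I_\lambda},
\end{equation}
with $C_1$ independent of $\eps$.

Let $J\subset I$ be an interval with $\int_Jb\le1$, and put $X(J)=\int_J\|u\|_{12}^4$. Apply \eqref{Str} with $G=h-g(u_t)$ and $\Phi=-f(u)$. By \eqref{holder} and \eqref{fsplit},
\[
X(J)\le C_2\big(2+C_1\eps^{1/6}X(J)\big)^4,
\]
with $C_2$ independent of $\eps$. Fix $\eps$ so that $162C_1C_2\eps^{1/6}\le1$. Since $X(J)$ is continuous in the endpoints of $J$, it follows that $X(J)\le81C_2$. By Lemma \ref{count}, $I$ is a union of $C(R,T)$ such intervals. Hence $\|f(u)\|_{L^1(I;L^2)}\le C(R,T)$, and \eqref{Str} completes the proof.
\end{proof}

\subsection{The range $1\le m<5/3$: construction of the semigroup}\label{constr}
Call a weak solution \emph{Shatah--Struwe} if $u\in L^4(I;L^{12})$. By \eqref{holder} it has $f(u)\in L^1L^2$, so it is continuous in $\cH$ and satisfies \eqref{EE}. For two such solutions, \eqref{diff} and $\|Vz\|\le\|V\|_3\|z\|_6$ give
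\begin{equation}\label{SSlip}
\|Z(t)\|_\cH\le\|Z(s)\|_\cH\exp\Big(C\int_s^t\big(1+\|u\|_{12}^4+\|v\|_{12}^4\big)\Big).
\end{equation}

Let $U_0\in\cH_1$. The solution $u^n$ is continuous in $(x,t)$, and it solves \eqref{P} until $\|u^n(t)\|_\infty$ reaches $n$. This defines a strong solution $u$ on a maximal interval $[0,T_*)$, and $u$ is unbounded if $T_*<\infty$.

Suppose $T_*<\infty$. Proposition \ref{apriori}, on intervals of length $\min\{1,T_*/2\}$, gives $u\in L^4(0,T_*;L^{12})$. Applying \eqref{SSlip} to $u$ and its time translates shows that $(u_t,u_{tt})$ is bounded in $\cH$ on $[0,T_*)$. Then $g(u_t)$ is bounded in $L^2$, and Lemma \ref{ell} bounds $u$ in $H^2\subset L^\infty$. This is a contradiction, so $T_*=\infty$.

Proposition \ref{apriori} with $T=1$ now gives (IV) for data in $\cH_1$, and \eqref{SSlip} gives \eqref{Lip} for such data. Approximate $U_0\in\cH$ by data in $\cH_1$. The solutions converge in $C([0,T];\cH)$. Along a subsequence, the nonlinear terms converge almost everywhere and are bounded in $L^{6/5}$, so they converge weakly. The limit is a Shatah--Struwe solution $S_tU_0$ satisfying (II)--(IV). By \eqref{SSlip} it is unique in this class, and $(t,U_0)\mapsto S_tU_0$ is continuous.

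\subsection{The range $1\le m<5/3$: unconditional uniqueness}
It remains to show that every weak solution is Shatah--Struwe.

\begin{proposition}\label{small}
For every $R$ there is $\eps_0>0$ with the following property. Let $u$ be a weak solution bounded by $R$ on $I$, $|I|\le1$. If there is $N_0$ such that $a_N(t)\le\eps_0$ for all $N\ge N_0$ and $t\in I$, then $u\in\cX(I)$.
\end{proposition}

\begin{proof}
Put
\[
y_N=N\int_Ia_N^q\,dt\le C_RN,\qquad c_N=\|P_N\Ex f(u)\|_{L^1(I;L^2)}<\infty .
\]

\emph{Step 1: a bound that is linear in $c_N$.} We claim that
\begin{equation}\label{linear}
y_N\le C_R(\delta_N^q+c_N),\qquad \sum_N\delta_N^q\le C_R .
\end{equation}
If $c_N\le1$, this follows from \eqref{freqest}. If $c_N>1$, split $I$ into at most $2c_N$ intervals, on each of which $\|P_N\Ex f(u)\|_{L^1L^2}\le1$. By Proposition \ref{freq}, each of them contributes at most $C_R$ to $y_N$.

\emph{Step 2: the source.} Fix $t$ and $N$. Let $K$ denote a dyadic frequency, and put $\Lambda=1+2\sum_{K\le N}K^{1/2}a_K$. Since $f(T_\Lambda u)\in H^1_0$, H\"older's inequality for sums gives
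\[
\|P_N\Ex f(T_\Lambda u)\|\le CN^{-1}\Lambda^4\|\nabla u\|\le C_R\Big(N^{-1}+\sum_{K\le N}(K/N)^{1/2}Ka_K^4\Big).
\]
At points of $\Omega$ where $|u|>\Lambda$ we have $|u|\le2|\sum_{K>N}u_K|$. Hence $|f(u)-f(T_\Lambda u)|\le C|\sum_{K>N}u_K|^5$ in $\Omega$. Also
\[
\|u_K\|_{L^{40/7}(\Omega)}\le\|u_K\|^{7/20}\|u_K\|_{L^\infty(\Omega)}^{13/20}\le C_RK^{-1/40}a_K^{13/20}.
\]
Bernstein's inequality from $L^{8/7}$ to $L^2$, followed by H\"older's inequality for sums, gives
\[
\big\|P_N\Ex[f(u)-f(T_\Lambda u)]\big\|\le C_RN^{9/8}\Big(\sum_{K>N}K^{-1/40}a_K^{13/20}\Big)^5\le C_R\sum_{K>N}(N/K)^{10/9}Ka_K^{13/4}.
\]
Now $a_K\le C_R$ and $13/4=q+1/20$. With $\mathsf k(x)=\min\{x^{1/2},x^{-10/9}\}$, integration in time yields
\begin{equation}\label{cN}
c_N\le C_RN^{-1}+C_R\sum_K\mathsf k(K/N)\big(\eps_0^{1/20}y_K+K\mathbf 1_{\{K<N_0\}}\big).
\end{equation}

\emph{Step 3: summation.} For $M\ge1$ let $\omega_N=\min\{1,(M/N)^{11/10}\}$. Since $11/10>1$, the sum $Y=\sum\omega_Ny_N$ is finite. Since $11/10<10/9$, we have $\sum_N\omega_N\mathsf k(K/N)\le C\omega_K$, uniformly in $M$. So \eqref{linear} and \eqref{cN} give
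\[
Y\le C_R(1+N_0)+C_R\,\eps_0^{1/20}Y .
\]
Choose $\eps_0$ so that the last term can be absorbed, and let $M\to\infty$. Then $\sum y_N<\infty$, and \eqref{GN} gives $u\in\cX(I)$.
\end{proof}

Let $u$ be any weak solution on $[0,T]$. Let $\Sigma$ be the closed set of times that have no neighborhood in $[0,T]$ on which $u$ is Shatah--Struwe. We make two observations.

\emph{(a) If $U$ is strongly continuous at $t_0$, then $t_0\notin\Sigma$.} Indeed, by \eqref{bern}, $a_N(t_0)\to0$ as $N\to\infty$, and $a_N(t)\le a_N(t_0)+C\|U(t)-U(t_0)\|_\cH$. So Proposition \ref{small} applies near $t_0$.

\emph{(b) If $0\le a<b\le T$ and $(a,b)\cap\Sigma=\emptyset$, then $U(t)=S_{t-a}U(a)$ on $[a,b]$.} Indeed, on each $[a',b']\subset(a,b)$ we have $U(t)=S_{t-a'}U(a')$. The bound (IV) for this solution is independent of $a'$ and $b'$. Hence $u$ is Shatah--Struwe on $[a,b]$.

Suppose $\Sigma\ne\emptyset$. The map $U|_\Sigma$ is the pointwise limit in $\cH$ of its finite-dimensional projections, which are continuous. By Baire's theorem, $U|_\Sigma$ is strongly continuous at some $t_0\in\Sigma$. We show that $U$ itself is strongly continuous at $t_0$.

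If an interval $(a,t_0)$ misses $\Sigma$, continuity from the left follows from (b). In the remaining cases, either $t_n\downarrow t_0$, or $t_n\uparrow t_0$ and $\Sigma$ accumulates at $t_0$ from the left. Then $s_n=\max(\Sigma\cap[0,t_n])$ tends to $t_0$. By (b) and the continuity of the semigroup,
\[
U(t_n)=S_{t_n-s_n}U(s_n)\to U(t_0).
\]
This contradicts (a). Hence $\Sigma=\emptyset$ and $u$ is Shatah--Struwe. Theorem \ref{T1} is proved. \qed

\begin{remark}
Proposition \ref{small}, observation (a) and \eqref{SSlip} use only $f(0)=0$ and $|f'(s)|\le C(1+s^4)$. So for $m<5/3$, or for $g\equiv0$, weak solutions in $C([0,T];\cH)$ are unique with no sign condition on $f$. This includes the focusing source $f(u)=-u^5$.
\end{remark}

\section{Proof of Theorem \ref{T2}: The Global Attractor}

\subsection{Asymptotic compactness}
Let $U_0^n$ be bounded in $\cH$, let $t_n\to\infty$, and put $U^n(t)=S_{t_n+t}U^n_0$. Along a subsequence, $U^n(t)\rightharpoonup U(t)$ in $\cH$ for each $t\le0$. We may also assume that, on bounded time intervals, $u^n_t\rightharpoonup u_t$ in $L^p$ and $g(u^n_t)\rightharpoonup\bar g$ in $L^{p'}$. The limit solves the equation with $\bar g$ in place of $g(u_t)$. It inherits the bounds of Lemma \ref{mult} and Theorem \ref{T1}(IV). Hence $f(u)\in\mathcal Y$, and the energy equality holds with $\bar gu_t$ in place of $g(u_t)u_t$.

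Put $\Xi_n(t)=E(U^n(t))-E(U(t))$. Monotonicity gives $g(u^n_t)u^n_t\ge g(u^n_t)u_t+g(u_t)(u^n_t-u_t)$. Subtracting the two energy equalities, we obtain
\begin{equation}\label{defect}
\Xi_n(0)\le\Xi_n(s)+r_n(s),\qquad s\le0,
\end{equation}
where $r_n\to0$ pointwise and boundedly on bounded intervals.

Let $\eps\in(0,1)$. The total dissipation is bounded. So there are a unit interval $J\subset(-\infty,0]$ and a further subsequence with $\|u^n_t\|_{L^p(Q_J)}\le\eps$. Then $\|g(u^n_t)\|_{L^{p'}(Q_J)}\le C\eps$, and $u_t$, $\bar g$ obey the same bounds. Let $\phi\ge0$ be a fixed bump function of integral one, translated to $J$. Testing with $\phi u^n$ gives
\[
\int\phi\,\big[\|\nabla u^n\|^2+(f(u^n)-h,u^n)\big]dt=O(\eps),
\]
and the same holds for $u$. By \eqref{flow} and Fatou's lemma, $\liminf\int\phi\,(f(u^n),u^n)\ge\int\phi\,(f(u),u)$. It follows that
\[
\limsup_n\int\phi\,\|U^n-U\|_\cH^2\,dt\le C\eps .
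\]
The functional $E$ is Lipschitz on bounded sets. Averaging \eqref{defect} against $\phi$ therefore gives $\liminf\Xi_n(0)\le C\eps^{1/2}$.

Since $\eps$ is arbitrary, $\limsup E(U^n(0))\le E(U(0))$ along a subsequence. Fatou's lemma for $\int F(u^n(0))$ then gives $\limsup\|U^n(0)\|_\cH\le\|U(0)\|_\cH$. So $U^n(0)\to U(0)$ strongly.

\subsection{Gradient structure}
By \eqref{EE} and \eqref{g}, $E$ is a strict Lyapunov function. It is bounded on bounded sets, and its sublevel sets are bounded by \eqref{flow}. Testing the stationary equation with $u$ and using \eqref{flow} shows that $\mathcal N$ is bounded. An asymptotically compact gradient system with these properties has a compact global attractor, equal to $\mathrm M^u(\mathcal N)$, whose full trajectories approach $\mathcal N$ in both time directions \cite[Theorem 7.5.6 and Corollary 7.5.7]{CL}. \qed

\section{Proof of Theorem \ref{T3}: Quasi-stability}

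For small $\eps>0$ put
\[
\mathfrak B=\{U_0:\ \dist(S_tU_0,\mathfrak A)\le\eps\ \text{ for all }t\ge0\}.
\]
This set is closed, bounded, forward invariant and absorbing. Two solutions $u,v$ starting in it satisfy \eqref{tail} and \eqref{form} at all times.

If $m\ge5/3$, take $\mathcal E$ and $\psi$ from \eqref{Elarge}. If $m<5/3$, take $\mathcal E=\frac12\|Z\|_\cH^2$ and $\psi=C\|\mathsf r\|_{12}^4$. In the second case \eqref{holder} and Theorem \ref{T1}(IV) give $\int_s^t\psi\le C\eps^{1/5}(1+t-s)$. In both cases
\[
\mathcal E'+\cD\le K\|z\|\|z_t\|+\psi\|Z\|_\cH^2,\qquad \tfrac38\|Z\|^2_\cH\le\mathcal E\le\|Z\|^2_\cH+K\|z\|^2 .
\]
This gives \eqref{Lip} on $\mathfrak B$.

Since $g'(0)>0$, \eqref{g} implies $g'\ge\kappa_2>0$. Write $g(u_t)-g(v_t)=bz_t$, so that $b\ge\kappa_2$ and $\cD=\int bz_t^2$. Let $\mathsf d=\|u_t\|_p^p+\|v_t\|_p^p$, which is bounded in $L^1(\R^+)$. As $m\le5$, we have $\|b\|_{3/2}\le C(1+\mathsf d)$. Together with \eqref{form}, this gives
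\[
\frac d{dt}(z,z_t)\le\|z_t\|^2-\tfrac34\|\nabla z\|^2+K\|z\|^2+C\cD^{1/2}(1+\mathsf d)^{1/2}\|\nabla z\| .
\]
Put $\mathcal L=\mathcal E+\alpha(z,z_t)$. For a small $\alpha>0$, independent of $\eps$, we have $\frac14\|Z\|_\cH^2\le\mathcal L\le2\|Z\|^2_\cH+K\|z\|^2$ and
\begin{equation}\label{Lyap}
\mathcal L'+\tfrac14\cD+\big(\tfrac\alpha4-4\psi-4\mathsf d\big)\mathcal L\le C_K\|z\|^2 .
\end{equation}
Now fix $\eps$ so small that $4\int_s^t(\psi+\mathsf d)\le\frac\alpha8(t-s)+C$. Gronwall's lemma gives \eqref{QS} with $c=\alpha/8$. For the last assertion, use \eqref{Lip} until the bounded set has entered $\mathfrak B$. \qed

\section{Proof of Theorem \ref{T4}: Properties of the Attractor}

\subsection{Dimension, time regularity and exponential attraction}
For a system that has a compact global attractor and satisfies \eqref{Lip} and \eqref{QS} on a bounded absorbing set, the following is proved in \cite[Theorems 7.9.6, 7.9.8 and 7.9.9]{CL}. The attractor has finite fractal dimension. Its full trajectories satisfy
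\begin{equation}\label{timereg}
\|\nabla u_t(t)\|+\|u_{tt}(t)\|\le C .
\end{equation}
If the trajectories in the absorbing set are uniformly H\"older continuous in a larger space, there is a generalized exponential attractor of finite dimension in that space.

On $\mathfrak B$ the equation bounds $u_{tt}$ in $L^{p'}(t,t+1;H^{-1})$. So trajectories are H\"older continuous in $\cH_{-1}$ with exponent $1/p$, and in $\cH_{-s}$ with exponent $s/p$ by interpolation. This proves (I) and (III).

\subsection{Regularity in space}
By \eqref{timereg} and Lemma \ref{ell}, it suffices to bound $g(u_t)$ in $L^2$ on full trajectories in $\mathfrak A$. Let $y=u_t$.

Apply \eqref{Lyap} to $u(\cdot+\delta)$ and $u$. By \eqref{timereg}, $\|Z\|_\cH\le C\delta$, so $\int_t^{t+1}\cD\le C\delta^2$. Fatou's lemma gives
\begin{equation}\label{diss2}
\int_t^{t+1}\!\!\int_\Omega g'(y)y_t^2\le C .
\end{equation}
In particular $g'(y)y_t\in L^2_{\rm loc}(\R;L^{6/5})$, and
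\[
y_{tt}-\Delta y+g'(y)y_t+f'(u)y=0\quad\text{in }L^2_{\rm loc}(\R;H^{-1}).
\]

Let $\beta=\beta_{m,n}$, $B(s)=\int_0^sg'\beta$ and $\Psi=\int_\Omega[y_t\beta(y)+B(y)]\,dx$. By \eqref{g}, uniformly in $n$,
\[
\beta'\le Cg',\qquad c\beta(s)^2\le B(s)\le C(1+|s|^{m-1})s\beta(s).
\]
With \eqref{timereg} and $m\le5$, these give
\[
\tfrac12\int_\Omega B(y)-C\le\Psi\le2\int_\Omega B(y)+C,\qquad \int_\Omega B(y)\le C\|y\beta(y)\|_3 .
\]
Testing the equation for $y$ with $\beta(y)$ yields
\[
\Psi'+\int_\Omega\beta'(y)|\nabla y|^2=\int_\Omega\beta'(y)y_t^2-\int_\Omega f'(u)y\beta(y).
\]
Since $\mathfrak A$ is compact, \eqref{tail} bounds the last term by $C\eps^4\|y\beta(y)\|_3+C_\eps$, for any $\eps>0$. By \eqref{sob},
\[
\Psi'+c\Psi\le C+C\int_\Omega g'(y)y_t^2 ,
\]
with constants independent of $n$.

For fixed $n$ the function $\Psi$ is bounded on $\R$. So we may integrate from $-\infty$, and \eqref{diss2} gives $\Psi\le C$. Letting $n\to\infty$ we obtain $\|u_t\|_{2m}\le C$, and hence $\|g(u_t)\|\le C$. Thus $\|u(t)\|_{H^2}\le C$ for almost all $t$, and for all $t$ by continuity in $\cH$. \qed

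\section{Proof of Theorem \ref{T5}: Damping above the Quintic Order}

Assume without loss of generality that $0\in\Omega$. Choose $\phi\in C_c^\infty(B(0,1))$ with $\|\phi\|_6=A+1$. For large $n$ let $u_{0,n}(x)=n^{1/2}\phi(nx)$, which is supported in $B_n=B(0,1/n)\subset\Omega$. The data $(u_{0,n},0)$ form a bounded set $B\subset\cH$, and $\|u_{0,n}\|_{L^6(B_n)}=A+1$.

Weak solutions with these data that satisfy the energy inequality do exist. Indeed, the construction in Section \ref{large} applies without Lemma \ref{mult}, because now $p'<6/5$. For any such solution, the energy inequality bounds $u_t$ in $L^p(\Omega\times(0,T))$, independently of $n$ and $T$. Hence for $t\le T$,
\[
\|u(t)-u_{0,n}\|_{L^6(B_n)}\le|B_n|^{\frac16-\frac1p}\int_0^T\|u_t\|_p\,dt\le Cn^{\frac3p-\frac12}\,T^{1/p'} .
\]
Since $p>6$, the right side is less than $1$ for large $n$. Then $\|u(t)\|_6\ge A$ on $[0,T]$. \qed

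\end{document}
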